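\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\def\P{\mathbb P}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\dd{{\,\mathrm{d}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{{\Large A short proof of existence and uniqueness for monotone stochastic functional differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Von Renesse and Scheutzow proved that a stochastic functional differential equation has a unique maximal strong solution if its coefficients are continuous and satisfy a weak one-sided Lipschitz condition on compact sets. They also proved that a weak coercivity condition rules out explosion. We give short proofs of both theorems under the original hypotheses. We need no stochastic Gronwall lemma, no convergence in H\"older norms and no weak solutions, and a single approximating sequence produces the solution up to its explosion time.
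\end{abstract}

\section{Introduction}

For It\^o equations without delay, local existence and uniqueness of strong solutions follow from continuity of the coefficients and a one-sided Lipschitz (or `monotonicity') condition. Krylov \cite{K90} gave a simple proof by showing that the Euler approximations are Cauchy in probability. Von Renesse and Scheutzow \cite{RS10} extended the result to equations with bounded memory. Their condition \eqref{mono} is difficult to use for three reasons. It has a supremum norm on the right and gives no separate Lipschitz bound for the diffusion coefficient. It holds only on compact sets of segments. Finally, it compares only segments which coincide outside a short final interval. In \cite{RS10} these points are handled, respectively, by stochastic Gronwall lemmas, by convergence in H\"older norms together with an analysis of exit times, and by restarting the construction infinitely often.

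\smallskip

Later work has simplified the first ingredient. Mehri and Scheutzow \cite{MS21} derive a stochastic Gronwall lemma from Lenglart's inequality \cite{L77}; see \cite{G22,HN22} for extensions and \cite{S18} for lecture notes on the subject. The existence theorem of \cite{MS21} allows jumps, but it assumes coercivity, and monotonicity for all pairs of paths in a bounded set, so the other two difficulties do not arise there. Shao, Wang and Yuan \cite{SWY12} use weak solutions and the Yamada--Watanabe principle, under a separate bound on the increments of the diffusion coefficient. The shortest earlier route to the full theorem that we know is that of \cite{RS10}, with the Gronwall lemma taken from \cite{MS21}.

\smallskip

Our proof uses none of the three ingredients. The main point is that moment bounds are unnecessary. Let $D_n$ be the squared uniform distance between two approximate solutions, and let
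\[
p=\sup_{a>0}\,\limsup_{n\to\infty}\P\{D_n\ge a\}.
\]
On a short time interval, It\^o's formula stopped at the level $a$ gives $p\le p/2$. By compactness, \eqref{mono} holds up to a small error for segments which only nearly coincide in the past, so the same inequality applies on the next interval without a restart. The explosion time is then read off from the running maxima of the coefficients. For the global result, stopping at integer levels and summing by parts is enough. Besides It\^o's formula we need two textbook facts about stochastic integrals, which are stated in the appendix. Unlike the stochastic Gronwall lemmas, the method gives no quantitative estimates.

\smallskip

Several of our ideas are borrowed. The plan of proving a Cauchy property in probability is that of \cite{K90,RS10}, and the reduction of maximality to blow-up of the coefficients is from \cite{RS10}. Approximation by a small extra delay goes back to Carath\'eodory and Tonelli and was used for It\^o equations by Bell and Mohammed \cite{BM89}. Tightness as a step towards convergence in probability is familiar from Gy\"ongy and Krylov \cite{GK96}. Stopping at a level is the first step in the proof of Lenglart's inequality and also underlies the appendix of \cite{RS10}.

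\section{Set Up and Main Results}

Fix $r>0$ and let $\C=C([-r,0];\R^d)$ with the supremum norm $\|.\|$. The Euclidean norm of a vector or a matrix is written $|.|$. The segment $X_t\in\C$ of a path $X$ is given by $X_t(s)=X(t+s)$. We study the equation
\begin{equation}\label{sfde}
\dd X(t)=f(X_t)\dd t+g(X_t)\dd W(t),\qquad X_0=\varphi,
\end{equation}
with continuous coefficients $f:\C\to\R^d$ and $g:\C\to\R^{d\times m}$. Here $W$ is an $m$-dimensional Brownian motion on a complete probability space and $\varphi$ is a $\C$-valued random variable independent of $W$. We use the augmented filtration $(\F_t)$ generated by $\varphi$ and $W$, which satisfies the usual conditions. Put
\[
L(x,y):=2\langle f(x)-f(y),x(0)-y(0)\rangle+|g(x)-g(y)|^2 .
\]
The monotonicity condition of \cite{RS10} reads as follows.
\begin{equation}\label{mono}\tag{M}
\begin{minipage}{11.5cm}
Every compact set $C\subset\C$ admits constants $K_C$ and $r_C\in\,]0,r]$ such that $L(x,y)\le K_C\norm{x-y}^2$ whenever $x,y\in C$ coincide on $[-r,-r_C]$.
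\end{minipage}
\end{equation}

A stopping time $\sigma$ is \emph{predictable} if it is \emph{announced} by stopping times $\sigma_N$, that is, $\sigma_N<\sigma$ and $\sigma_N\nearrow\sigma$ almost surely.

\begin{definition}
A \emph{local strong solution} $(X,\sigma)$ of \eqref{sfde} consists of a predictable stopping time $\sigma$ and a continuous adapted process $X$ on $[-r,\sigma[$ with $X_0=\varphi$ such that, for all stopping times $\tau<\sigma$ and all $t\ge0$,
\[
X(t\wedge\tau)=\varphi(0)+\int_0^{t\wedge\tau}f(X_s)\dd s+\int_0^{t\wedge\tau}g(X_s)\dd W(s)\quad\mbox{a.s.}
\]
It is \emph{maximal} if, almost surely on $\{\sigma<\infty\}$, there is no sequence $t_i\nearrow\sigma$ for which all $X_{t_i}$ lie in a compact subset of $\C$.
\end{definition}

The following are Theorems 2.2 and 2.3 of \cite{RS10}.

\begin{theorem}\label{local}
Under \eqref{mono}, equation \eqref{sfde} has a unique maximal strong solution $(X,\sigma)$.
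\end{theorem}

\begin{theorem}\label{global}
Assume \eqref{mono}, and let $f$ and $g$ be bounded on bounded sets. Suppose that
\begin{equation}\label{coerc}\tag{C}
2\langle f(x),x(0)\rangle+|g(x)|^2\le\rho(\norm{x}^2),\qquad x\in\C,
\end{equation}
for a non-decreasing $\rho:[0,\infty[\,\to\,]0,\infty[$ with $\int_0^\infty 1/\rho(u)\dd u=\infty$. Then $\sigma=\infty$ almost surely.
\end{theorem}

\section{Proof of Theorem \ref{local}}

Existence and uniqueness both follow from one lemma. Write $F=(f,g)$ and $Z(t)=(t,W(t))$. For $\varepsilon\ge0$, an \emph{$\varepsilon$-solution} up to a stopping time $\tau$ is a continuous adapted process $X$ with $X_0=\varphi$ and
\begin{equation}\label{approx}
X(t)=\varphi(0)+\int_0^tF\bigl(X_{(s-\varepsilon)^+}\bigr)\dd Z(s),\qquad 0\le t\le\tau .
\end{equation}
For $\varepsilon=0$ this is \eqref{sfde}. We compare two such processes by means of
\[
\Delta(X,Y;\tau):=\sup_{0\le t\le\tau}\bigl(\norm{X_t-Y_t}+|F(X_t)-F(Y_t)|\bigr).
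\]

\begin{lemma}\label{key}
Assume \eqref{mono}. Let $\tau_n$ be stopping times bounded by a constant $T$. Let $X^n$ be an $\varepsilon_n$-solution and $Y^n$ an $\varepsilon_n'$-solution up to $\tau_n$, where $\varepsilon_n,\varepsilon_n'\to0$. If the laws of $X^n(\cdot\wedge\tau_n)$ and $Y^n(\cdot\wedge\tau_n)$, $n\in\N$, are tight in $C([-r,T];\R^d)$, then $\Delta(X^n,Y^n;\tau_n)\to0$ in probability.
\end{lemma}

\begin{proof}
Given $\eta\in\,]0,1[$, choose a compact set $\Gamma$ which, for each $n$, contains both stopped paths with probability at least $1-\eta$. The set $C=\{w_t\,|\,w\in\Gamma,\ 0\le t\le T\}$ is compact in $\C$, being a continuous image of $\Gamma\times[0,T]$. Put
\begin{align*}
\theta_n&:=\tau_n\wedge\inf\{t\in[0,\tau_n]\,|\,X^n_t\notin C\mbox{ or }Y^n_t\notin C\},\\
D_n(t)&:=\sup_{-r\le s\le t\wedge\theta_n}|X^n(s)-Y^n(s)|^2 .
\end{align*}
With probability at least $1-\eta$, both segment processes stay in $C$ on $[0,\tau_n]$. Since $F$ is uniformly continuous on $C$ and $\eta$ is arbitrary, it suffices to show that $D_n(T)\to0$ in probability.

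We draw two consequences from the compactness of $C$. First, $C$ is equicontinuous, so the paths $X^n$ and $Y^n$ have a modulus of continuity depending only on $C$ on every interval $[-r,s]$ with $0\le s<\theta_n$. Hence the delayed segments in \eqref{approx}, which also lie in $C$, approach $X^n_s$ and $Y^n_s$ uniformly in $\omega$ and $s<\theta_n$. As $C$ is bounded and $F$ is bounded and uniformly continuous on $C$, It\^o's formula gives constants $0\le e_n\to0$ such that
\begin{equation}\label{ito}
\E|X^n(\zeta)-Y^n(\zeta)|^2\le\E\int_0^\zeta L(X^n_s,Y^n_s)\dd s+e_n
\end{equation}
for all stopping times $\zeta\le\theta_n$. (The stochastic integral has a bounded integrand, and so has mean zero.)

Second, let $K=K_C\vee1$ and $\delta=r_C\wedge\frac1{2K}$, and for $b\ge0$ put
\[
\kappa(b):=\max\bigl\{L(x,y)-K\norm{x-y}^2\,\big|\,x,y\in C,\ |x-y|^2\le b\mbox{ on }[-r,-\delta]\bigr\}.
\]
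This function is non-negative, non-decreasing and bounded. It tends to $0$ as $b\to0$, because \eqref{mono} applies to every cluster point of maximizing pairs. By definition, for all $t\ge0$,
\begin{equation}\label{drift}
L(X^n_s,Y^n_s)\le KD_n(s)+\kappa(D_n(t)),\qquad 0\le s<\theta_n\wedge(t+\delta).
\end{equation}

Since $D_n(0)=0$, it remains to show that if $D_n(t)\to0$ in probability, then the same holds for $D_n(t+\delta)$. For $a>0$ let
\[
\zeta:=\theta_n\wedge(t+\delta)\wedge\inf\{s\ge0\,|\,D_n(s)\ge a\}.
\]
Then $D_n\le a$ on $[0,\zeta]$, and $|X^n(\zeta)-Y^n(\zeta)|^2=a$ on the event $\{D_n(t+\delta)\ge a\}$. Insert \eqref{drift} into \eqref{ito} and split the integral of $D_n$ at time $t$. As $K\delta\le\frac12$, we obtain
\begin{equation}\label{half}
\begin{aligned}
a\,\P\{D_n(t+\delta)\ge a\}\le{}&\tfrac12\,\E[D_n(t+\delta)\wedge a]\\
&+T\,\E\bigl[K(D_n(t)\wedge a)+\kappa(D_n(t))\bigr]+e_n .
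\end{aligned}
\end{equation}
The second line tends to $0$ by bounded convergence. Let
\[
p:=\sup_{a>0}\,\limsup_{n\to\infty}\P\{D_n(t+\delta)\ge a\}.
\]
Since $u\wedge a\le b+a\mathbf 1_{\{u\ge b\}}$ for every $b>0$, we have $\limsup_n\E[D_n(t+\delta)\wedge a]\le ap$. Now divide \eqref{half} by $a$, let $n\to\infty$ and take the supremum over $a$. This gives $p\le p/2$, so $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Existence.} Let $X^n$ be the $\frac1n$-solution on $[0,\infty[$. It is defined explicitly by \eqref{approx} on successive intervals of length $\frac1n$. For $N\in\N$ put
\[
A^n(t):=t+\sup_{0\le s\le t}|F(X^n_s)|,\qquad
\tau^n_N:=\inf\{t\ge0\,|\,A^n(t)\ge N\}\le N .
\]
Before time $\tau^n_N$ the integrand in \eqref{approx} is bounded by $N$, so fact (a) of the appendix supplies the tightness required in Lemma \ref{key}. Applying the lemma along arbitrary sequences $n_i,k_i\to\infty$ shows that, for each $N$,
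\[
\Delta_N^{n,k}:=\Delta(X^n,X^k;\tau^n_N\wedge\tau^k_N)\to0\quad\mbox{in probability as }n,k\to\infty .
\]
Moreover,
\begin{equation}\label{clock}
|A^n(t)\wedge N-A^k(t)\wedge N|\le\Delta_N^{n,k}\qquad\mbox{for all }t\ge0 .
\end{equation}
This is clear up to time $\tau^n_N\wedge\tau^k_N$. At that time one of the two terms on the left equals $N$, so afterwards both stay in $[N-\Delta_N^{n,k},N]$ by monotonicity.

Choose $n_1<n_2<\dots$ with $\P\{\Delta_j^{n_j,n_{j+1}}>2^{-j}\}\le2^{-j}$. By the Borel--Cantelli lemma, outside a null set which we discard,
\begin{equation}\label{sum}
\sum_j\Delta_j^{n_j,n_{j+1}}<\infty .
\end{equation}
By \eqref{sum} and \eqref{clock}, used at the levels $j\ge N$, the functions $A^{n_j}\wedge N$ converge uniformly for every $N$. Thus $A^{n_j}$ converges pointwise to an adapted non-decreasing process $A$ which is continuous as a map into $[0,\infty]$. Since $A(0)=|F(\varphi)|<\infty$ and $A(t)\ge t$, the stopping times $\sigma_N:=\inf\{t\,|\,A(t)\ge N\}\le N$ announce
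\[
\sigma:=\inf\{t\ge0\,|\,A(t)=\infty\}.
\]

If $0\le t<\sigma$, the sequence $A^{n_j}(t)$ is bounded, so $t\le\tau_j^{n_j}\wedge\tau_j^{n_{j+1}}$ for all large $j$. By \eqref{sum}, $X^{n_j}$ converges uniformly on $[-r,t]$. This defines a continuous adapted process $X$ on $[-r,\sigma[$. Both $X^{n_j}_s$ and $X^{n_j}_{(s-1/n_j)^+}$ converge to $X_s$ uniformly in $s\in[0,t]$. Their images under $F$ converge uniformly to $F(X_s)$, because $F$ is continuous on $\C$ and $\{X_s\,|\,0\le s\le t\}$ is compact. By fact (b) of the appendix we may pass to the limit in \eqref{approx}, stopped at any stopping time $\tau<\sigma$. Hence $(X,\sigma)$ is a local strong solution.

\smallskip
\emph{Maximality.} The same convergence gives $A(t)=t+\sup_{0\le s\le t}|F(X_s)|$ for $t<\sigma$. Since $A$ is continuous,
\begin{equation}\label{blowup}
\sup_{0\le t<\sigma}|F(X_t)|=\infty\quad\mbox{on }\{\sigma<\infty\}.
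\end{equation}
Suppose that $\sigma<\infty$ and that the segments $X_{t_i}$ lie in a compact, hence equicontinuous, set for some $t_i\nearrow\sigma$. Any two points of $[\sigma-r,\sigma[$ belong to $[t_i-r,t_i]$ for large $i$. So $X$ is uniformly continuous on $[\sigma-r,\sigma[$ and extends continuously to $[-r,\sigma]$. Then $t\mapsto F(X_t)$ is continuous on $[0,\sigma]$, contradicting \eqref{blowup}.

\smallskip
\emph{Uniqueness.} Let $(Y,\sigma')$ be a maximal strong solution, with $\sigma'$ announced by $\sigma_N'$. A single law on a Polish space is tight, so Lemma \ref{key} applies to the constant sequences $X$, $Y$ and $\sigma_N\wedge\sigma_N'$, with $\varepsilon_n=\varepsilon_n'=0$. Letting $N\to\infty$, we get $X=Y$ on $[-r,\sigma\wedge\sigma'[$ almost surely. On $\{\sigma<\sigma'\}$ the segments $X_t$, $t<\sigma$, therefore lie in the compact set $\{Y_t\,|\,0\le t\le\sigma\}$. This event is null because $X$ is maximal. By symmetry, $\sigma=\sigma'$ almost surely.
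\end{proof}

\begin{remark}{\normalfont
The construction can start from any subsequence of $(X^n)$, and by uniqueness it always has the same limit. Hence the whole sequence satisfies $\sup_{t\le\tau}|X^n(t)-X(t)|\to0$ in probability, for every stopping time $\tau<\sigma$.}
\end{remark}

\section{Proof of Theorem \ref{global}}

\begin{proof}[Proof of Theorem \ref{global}]
Since $F$ is bounded on bounded sets, \eqref{blowup} shows that $X$ is unbounded on $[0,\sigma[$ when $\sigma<\infty$. Fix $c,T>0$, and let $B=\{\norm{\varphi}^2\le c\}\in\F_0$ and $q=\P(B\cap\{\sigma\le T\})$. We have to show that $q=0$. The stopping times
\[
\zeta_k:=T\wedge\inf\{t\in[0,\sigma[\;|\,\norm{X_t}^2\ge k\},\qquad k=0,1,2,\dots,
\]
satisfy $0=\zeta_0\le\zeta_1\le\dots$ and $\zeta_k<\sigma$. Put $u_i=\E(\zeta_i-\zeta_{i-1})$, so that $\sum_iu_i\le T$.

If $k>c$, then $|X(\zeta_k)|^2=k$ on $B\cap\{\sigma\le T\}$. Before time $\zeta_k$ both $X(s)$ and $g(X_s)$ are bounded by constants, so It\^o's formula and \eqref{coerc} give
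\[
kq\le\E\bigl[\mathbf 1_B|X(\zeta_k)|^2\bigr]\le c+\E\int_0^{\zeta_k}\rho(\norm{X_s}^2)\dd s\le c+\sum_{i=1}^k\rho(i)u_i .
\]
Thus $S_k:=\sum_{i=1}^k(q-\rho(i)u_i)\le c$. This bound also holds for $k\le c$, since $q\le1$. As $1/\rho$ is non-increasing, summation by parts yields
\[
\sum_{i=1}^k\Bigl(\frac q{\rho(i)}-u_i\Bigr)
=\frac{S_k}{\rho(k)}+\sum_{i=1}^{k-1}S_i\Bigl(\frac1{\rho(i)}-\frac1{\rho(i+1)}\Bigr)\le\frac c{\rho(1)} .
\]
Hence $q\sum_{i=1}^k1/\rho(i)\le T+c/\rho(1)$ for all $k$. Since $\sum_{i\ge1}1/\rho(i)\ge\int_1^\infty1/\rho(u)\dd u=\infty$, it follows that $q=0$.
\end{proof}

\section{Appendix}

We state the two standard facts used in Section 3. As before, $Z(t)=(t,W(t))$. All integrands are progressively measurable with values in $\R^{d\times(1+m)}$.

\medskip\noindent
\textbf{(a)} \emph{Fix $N,T>0$. As $H$ ranges over the integrands with $|H|\le N$, the laws of the processes
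\[
t\mapsto\varphi(t\wedge0)+\int_0^{t^+}H\dd Z,\qquad t\in[-r,T],
\]
form a tight family on $C([-r,T];\R^d)$.}

\smallskip
Indeed, the first summand is one fixed random element of a Polish space. For the second, the Burkholder--Davis--Gundy inequality gives $\E|\int_s^tH\dd Z|^4\le c\,|t-s|^2$ with $c=c(N,T,d,m)$, so Kolmogorov's tightness criterion \cite[Theorem XIII.1.8]{RY99} applies.

\medskip\noindent
\textbf{(b)} \emph{If $H^j$ and $H$ have bounded paths on $[0,t]$ and $\sup_{s\le t}|H^j(s)-H(s)|\to0$ almost surely, then $\int_0^tH^j\dd Z\to\int_0^tH\dd Z$ in probability.}

\smallskip
This is immediate for the Lebesgue integral. For the It\^o integral see \cite[Proposition 3.2.26]{KS91}.

\end{document}
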